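\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarkth}[theorem]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Lam{\mathcal{L}}
\def\W{\mathcal{W}}

\title{Periodic orbits of nonholonomic systems without Hamiltonization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Seifert and Bolotin, a natural Hamiltonian system has a periodic orbit on every compact regular energy level whose Hill region has nonempty boundary. We prove that such an orbit also exists for every nonholonomic Chaplygin system with two degrees of freedom, whatever the topology of the Hill region. No conformal factor, invariant measure or additional first integral is assumed. The proof has two stages. First, a weighted count of loops shows that some trajectory never crosses itself. Second, we construct periodic orbits from the lamination on which such a trajectory accumulates. Examples show that the boundary cannot be dispensed with and that, unlike in the Hamiltonian case, there may be no libration. The theorem applies to any strictly convex body rolling on a plane without sliding or twisting.
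\end{abstract}

\tableofcontents

\section{Introduction}

Symmetries often bring a nonholonomic system close to Hamiltonian form. The reduced equations can be written in terms of a nondegenerate 2-form that is in general not closed \cite{Koiller}, and Balseiro and Fernandez \cite{BF} obtain the leaves of the reduced bracket by carrying out the reduction in two stages. If the 2-form on a leaf becomes closed after multiplication by a function, called a {\em conformal factor}, the system is {\em Hamiltonized} and the global theorems of Hamiltonian mechanics apply to it. Conformal factors are exceptional, however. With two degrees of freedom their existence amounts to the exactness of a certain 1-form \cite{Chaplygin,GNM}, and a body rolling on a plane without sliding or twisting need not even preserve a volume \cite{BBM,BMB}. One would therefore like to know which of the global theorems really depend on Hamiltonization.

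We answer this question, in two degrees of freedom, for the classical theorem on periodic orbits of prescribed energy. Let $h$ be a regular value of the potential $V$, and let the {\em Hill region} $N$ be a compact component of $\{V\le h\}$ with $\partial N\ne\emptyset$. A natural Hamiltonian system then has a periodic orbit of energy $h$ over $N$. It even has a {\em libration}, which travels back and forth between two points of $\partial N$. This is due to Seifert \cite{Seifert} when $N$ is a ball and to Bolotin \cite{Bolotin} in general; see also \cite{GZ,Hayashi,Benci}. All these proofs produce a critical point of a functional, and a nonholonomic system has no such functional.

Our main result, Theorem~\ref{T:main}, states that {\em the periodic orbit exists nevertheless, for every Chaplygin system with two degrees of freedom and every such $N$}. The same holds on the two-dimensional zero-momentum reductions of \cite{BF}. For orientable $N$ we prove more: there is either a periodic orbit without self-intersections, or there are infinitely many periodic orbits.

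The available non-variational methods do not reach this statement. The reversible center theorem \cite{Devaney} is local and requires non-resonance. The degree theories for curves of prescribed curvature \cite{Schneider,RS} require a priori bounds on length, which we do not have. The topology of the energy level cannot suffice either, since every closed 3-manifold carries a smooth nonsingular flow without periodic orbits \cite{Kuperberg}. What we use instead is that two trajectories of a reversible system with the same energy can never be tangent.

Section~\ref{S:setup} introduces the equations, states the theorem, and collects some local facts. One of these is that trajectories passing near $\partial N$ have conjugate points, which was shown in the Hamiltonian case by Montgomery \cite{Montgomery}.

In Section~\ref{S:loops} we show that some trajectory never crosses itself. Otherwise every trajectory makes loops at a definite rate, and we find a way of counting them that does not change when a strand passes through a double point. Such moves are familiar from Arnold's theory of plane curves \cite{Arnold}. The count defines a cohomology class that is positive along the flow, like the class of a global cross-section \cite{Schwartzman}. Reversibility forces this class to vanish, which is a contradiction.

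A trajectory without self-intersections need not be periodic: it may accumulate on a lamination without closed leaves. Section~\ref{S:convex} prepares the study of this case by showing that an orbit trapped in a convex region gives rise to a periodic one. In Section~\ref{S:lam} we cover the lamination by bands, as in the theory of train tracks \cite{PH}, and follow the trajectories that bounce between its complementary regions. This gives a self-map of a disc with a fixed point that is a periodic orbit. The construction is in the spirit of covering relations \cite{ZG}.

Section~\ref{S:examples} contains three examples: an oscillator with no librations, a system on the torus with no periodic orbits, and the rolling of a convex body.

\section{Nonholonomic systems with two degrees of freedom}\label{S:setup}

\subsection{The reduced equations}

All data are smooth. Consider a Lagrangian of mechanical type on $Q$ and a constraint distribution $D\subset TQ$, both invariant under a free and proper action of a Lie group $G$. As in \cite{BF}, suppose that $G$ has a closed normal subgroup $G_\W$ whose orbits are complementary to $D$. The case $G_\W=G$ is that of a {\em Chaplygin system}.

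\medskip
\noindent{\bf Compression.} The dynamics descends to $T^*\bar Q$, where $\bar Q=Q/G_\W$. There it is determined by the energy and by the 2-form $\Omega_{\bar Q}-\overline{\langle\mathcal J,\mathcal K_\W\rangle}$ \cite[Sec.~3.1]{BF}. The first term is the canonical form, and the second is semi-basic and linear in the momenta. In terms of the reduced metric $\kappa$, its Levi-Civita connection $\nabla$ and the reduced potential $V$, the equations on $M=\bar Q$ are therefore
\begin{equation}\label{E:main}
\nabla_{\dot q}\dot q=-\operatorname{grad}V+F(\dot q),\qquad F(v)\ \text{quadratic in }v,\qquad \kappa(F(v),v)=0 .
\end{equation}

\noindent{\bf The second stage.} Let $H=G/G_\W$, and suppose that the momentum map $\bar J$ of its action on $T^*\bar Q$ is conserved; see \cite[Secs.~3.2 and 4.1]{BF} for sufficient conditions. The motions with $\bar J=0$ are horizontal for the Riemannian submersion $\bar Q\to\bar Q/H$. Hence they project to the solutions of an equation of the form \eqref{E:main} on $M=\bar Q/H$.

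From now on we consider an arbitrary equation \eqref{E:main} on a {\em surface} $M$.

\subsection{Energy levels and the main theorem}

Let $h$ be a regular value of $V$ and let $N$ be a compact connected component of $\{V\le h\}$. Put $N^\circ=N\setminus\partial N$. The energy level
$$
\Sigma=\{v\in TM|_N\ :\ \tfrac12\kappa(v,v)+V=h\}
$$
is a closed connected 3-manifold, on which \eqref{E:main} defines a flow $\varphi_t$ without equilibria. The involution $R(v)=-v$ satisfies $R\varphi_t=\varphi_{-t}R$. Its fixed points are the zero vectors over $\partial N$, and we identify them with $\partial N$.

The {\em trajectory} $\gamma_v$ is the projection to $N$ of the orbit of $v$. A {\em brake time} is a time $t_0$ with $\gamma_v(t_0)\in\partial N$. At such a time $\gamma_v(t_0+t)=\gamma_v(t_0-t)$. An orbit with two brake times is thus periodic, and is called a libration.

An orbit is {\em simple} if its trajectory has no transversal self-intersection. A simple periodic orbit either traces an embedded closed curve or is a libration along an embedded arc.

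\begin{theorem}\label{T:main}
If $\partial N\neq\emptyset$, then $\Sigma$ contains a periodic orbit. If moreover $N$ is orientable, then $\Sigma$ contains either a simple periodic orbit or infinitely many periodic orbits.
\end{theorem}

The first assertion follows from the second by passing to the orientation cover. In the proof we therefore assume that $N$ is oriented and that $\partial N\ne\emptyset$.

\begin{corollary}
If $V$ has a strict local minimum at $q_0$, then for every regular value $h$ slightly above $V(q_0)$ there is a periodic orbit of energy $h$ near $q_0$. No nondegeneracy or non-resonance condition is needed.
\end{corollary}

\begin{remark}
At a nonzero value of $\bar J$ the reduced equations acquire terms linear in the velocities and are in general not reversible. Our argument does not cover that case. It also leaves open whether a simple periodic orbit always exists.
\end{remark}

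\subsection{Local properties of trajectories}

\noindent{\bf Absence of tangencies.} A point of $N^\circ$ and a tangent line determine a velocity in $\Sigma$ up to sign. By reversibility, they determine exactly one unparametrized trajectory. So two arcs of trajectories that meet in $N^\circ$ either cross transversally or coincide locally. If $\gamma(a)=\gamma(b)\in N^\circ$ is a non-transversal self-intersection, then either $\dot\gamma(a)=\dot\gamma(b)$ and the orbit is periodic, or $(a+b)/2$ is a brake time.

\medskip
\noindent{\bf Convex balls.} By Whitehead's theorem \cite{Whitehead}, every sufficiently small ball about a point of $N^\circ$ is {\em convex}: any two of its points are joined by exactly one arc of a trajectory inside the ball, and this arc depends continuously on its endpoints. A subset of such a ball is called convex if it contains the arcs joining its points.

\medskip
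\noindent{\bf Conjugate points.} Along an arc in $N^\circ$, the normal displacement of infinitesimally close trajectories satisfies a scalar linear equation of second order. Two points are {\em conjugate} if a nonzero solution vanishes at both.

\begin{lemma}\label{L:disconj}
Let $c\subset N^\circ$ be a compact arc of a trajectory. Suppose that a slightly longer arc is a $C^1$ limit of arcs of trajectories disjoint from it. Then $c$ has no conjugate points. In particular, a trajectory leaving $c$ at a small enough angle follows $c$ to its end without meeting it again.
\end{lemma}

\begin{proof}
Write the approximating arcs as graphs over the longer arc, and divide by their $C^1$ norms. A subsequence converges to a nonzero solution of the linearized equation that does not change sign. Zeros of such a solution are simple, so it has none on $c$. By Sturm's separation theorem, no nonzero solution vanishes twice on $c$. The last claim follows by linearizing at angle zero.
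\end{proof}

At the points of $\partial N$ we have $\frac{d^2}{dt^2}V(\gamma(t))=-|dV|^2<0$. Hence no half-orbit stays over a thin neighborhood of $\partial N$. It also follows that, near $\partial N$, the set $S=\{v\in\Sigma: dV(v)=0\}$ is a surface transverse to the flow. It contains $\partial N$, and $R$ acts on it as a reflection in $\partial N$.

\begin{lemma}\label{L:hill}
If $v\in S\setminus\partial N$ is close enough to $\partial N$, then $\gamma_v$ has a pair of conjugate points on a short arc in $N^\circ$ around $\gamma_v(0)$.
\end{lemma}

\begin{proof}
Let $\epsilon=|v|$. In normal coordinates at $\gamma_v(0)$, dilate lengths by $\epsilon^{-2}$ and time by $\epsilon^{-1}$. Since $F$ is quadratic, the rescaled equation converges smoothly on compact sets, as $\epsilon\to0$, to that of a constant nonzero force. After normalizing this force, the trajectories of the given energy are the parabolas
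$$
x=x_0+pt,\qquad y=\tfrac12(p^2+t^2),
$$
and ours has $x_0=0$, $p=1$. Varying $p$ gives a normal displacement proportional to $t^2-1$. Its two simple zeros persist for small $\epsilon$.
\end{proof}

\section{Loops and simple orbits}\label{S:loops}

\begin{proposition}\label{P:simple}
The energy level $\Sigma$ contains a simple orbit.
\end{proposition}

In the rest of this section we suppose that it does not, and derive a contradiction.

\medskip
\noindent{\bf Loops.} A {\em loop} of a trajectory $\gamma$ is a time interval $A=[a,b]$, $a<b$, such that $\gamma(a)=\gamma(b)$ and $\gamma$ is injective on $[a,b)$. A loop contains no brake time. Its two ends meet transversally, since otherwise it would be a simple periodic orbit. So it has a sign and a homology class,
$$
\varepsilon(A)=\operatorname{sign}\det(\dot\gamma(b),\dot\gamma(a)),\qquad [A]\in H_1(N;\R).
$$
A loop $A$ of $\gamma_v$ {\em persists}: for $v'$ near $v$ there is a nearby loop $A'$ of $\gamma_{v'}$ with the same sign and class.

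Every trajectory has a loop. By persistence and the compactness of $\Sigma$, there is $T$ such that every time interval of length $T$ of every trajectory contains a loop. No loop contains another one. Hence the loops of a trajectory have duration at most $T$, and they form a bi-infinite sequence, ordered by either endpoint. Only finitely many homology classes occur.

Between two brake times there is always a loop, because no libration is simple. So two consecutive loops are separated by at most one brake time, and if there is one they are mirror images of each other.

\medskip
\noindent{\bf Weights.} Fix a Euclidean norm on $H_1(N;\R)$, and let $\angle(\alpha,\beta)\in[0,\pi]$ be the angle between two classes. We set $\angle(0,0)=0$, and $\angle(0,\alpha)=\angle(\alpha,0)=\pi/2$ for $\alpha\ne0$. Then, in all cases,
\begin{equation}\label{E:angle}
\angle(\alpha,\beta)=\angle(\alpha,\alpha+\beta)+\angle(\alpha+\beta,\beta).
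\end{equation}
Let $A,B$ be consecutive loops not separated by a brake time, and let $[A]\cdot[B]$ be their intersection number. We define the {\em weight}
$$
w(A,B)=\angle([A],[B])+\delta(A,B),\qquad
\delta(A,B)=\begin{cases}
0&\text{if }[A]\cdot[B]\ne0,\\
1&\text{if }[A]\cdot[B]=0\text{ and }\varepsilon(A)\ne\varepsilon(B),\\
2&\text{if }[A]\cdot[B]=0\text{ and }\varepsilon(A)=\varepsilon(B).
\end{cases}
$$
Classes with nonzero intersection number are not parallel. So $w>0$, and since $w$ takes finitely many values it has a positive lower bound. Reversing time changes all signs and classes to their opposites, and therefore preserves $w$.

The {\em total weight} from one loop to a later one is the sum of the weights of the consecutive pairs between them.

\begin{lemma}\label{L:weight}
Let $A,B$ be loops of $\gamma=\gamma_v$ with no brake time between them. For $v'$ near $v$, the total weight from $A'$ to $B'$ equals the total weight from $A$ to $B$.
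\end{lemma}

\begin{proof}
All loops between $A$ and $B$ persist, so we only have to account for new ones. Let $v_n\to v$, and let $C_n$ be a loop of $\gamma_{v_n}$ between the continuations of $A$ and $B$. Since $\gamma$ is immersed on the relevant interval, a subsequence of the $C_n$ converges to an interval $[a,b]$ with $a<b$ and $\gamma(a)=\gamma(b)=:x$.

The curve $\gamma$ is injective on $(a,b)$. Indeed, otherwise it has a transversal double point there, even if it is periodic, because no periodic orbit is simple. Such a double point would persist inside $C_n$.

If $[a,b]$ is a loop of $\gamma$, then $C_n$ is its continuation. If not, there is a unique $c\in(a,b)$ with $\gamma(c)=x$. Then $C^-=[a,c]$ and $C^+=[c,b]$ are consecutive loops whose images meet only at $x$. Let $u_a,u_c,u_b$ be the velocities at the three times. Both $u_a$ and $u_b$ are transverse to $u_c$.

As $C_n$ is embedded, its corner does not meet its strand near time $c$. Hence $u_a$ and $-u_b$ point to the same side of $u_c$. We may assume that this is the left side, so that $\varepsilon(C^-)=\varepsilon(C^+)=+1$. In particular $u_a\ne u_b$, and $u_a\ne-u_b$ because there is no brake time. The double point $(a,b)$ is thus transversal, and $C_n$ is the only new loop near $[a,b]$. It lies between the continuations of $C^-$ and $C^+$, and
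$$
[C_n]=[C^-]+[C^+].
$$

By \eqref{E:angle}, the insertion of $C_n$ does not change the sum of the angles. For $\delta$ there are two cases. Note that the ends of $C^-$ leave $x$ along $u_a$ and $-u_c$, and those of $C^+$ along $u_c$ and $-u_b$.
\begin{enumerate}
\item[$(i)$] The counterclockwise order is $u_c,\,-u_b,\,u_a,\,-u_c$. Then $C^-$ and $C^+$ touch without crossing, so all intersection numbers among the three classes vanish. Also $\varepsilon(C_n)=-1$. The value $\delta=2$ is replaced by $1+1$.
\item[$(ii)$] The order is $u_c,\,u_a,\,-u_b,\,-u_c$. Then $[C^-]\cdot[C^+]=\pm1$, and the same holds for the two new pairs. The value $\delta=0$ is replaced by $0+0$.
\end{enumerate}
In both cases the total weight is unchanged.
\end{proof}

\noindent{\bf Weights across a brake time.} Let $v\in\partial N$. Let $A=[a,b]$ be the first loop of $\gamma_v$ after time $0$, and $\bar A=[-b,-a]$ its mirror image. Take a small $R$-invariant disc in $S$ around $v$. For $v'$ in this disc, $\gamma_{v'}$ has a brake time between $\bar A'$ and $A'$ only if $v'\in\partial N$.

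The curve $\partial N$ cuts the disc into two halves. By Lemma~\ref{L:weight}, the total weight from $\bar A'$ to $A'$ is constant on each half. The two constants agree, because $R$ interchanges the halves and reversal preserves weights. We define $w(\bar A,A)$ to be their common value. With this definition, the conclusion of Lemma~\ref{L:weight} holds for any two loops of any trajectory.

\begin{proof}[Proof of Proposition~\ref{P:simple}]
A {\em labelling} of $v\in\Sigma$ is a real function $n$ on the loops of $\gamma_v$ such that $n(B)-n(A)=w(A,B)$ for consecutive loops. It is unique up to an additive constant. A labelling of $v$ determines a labelling of each nearby $v'$, by keeping the label of a persisting loop. We have just seen that, close to $v$, the result does not depend on the loop chosen. Thus the labellings form a principal covering of $\Sigma$ whose group is $\R$ with the discrete topology. Let $\chi\in H^1(\Sigma;\R)$ be its monodromy.

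If $n$ is a labelling of $v$, then $-n$ is a labelling of $Rv$. Hence $R^*\chi=-\chi$. On the other hand, rotating all velocities through the angles in $[0,\pi]$ is a homotopy from the identity to $R$. So $\chi=0$, and the covering has a continuous section.

Let $\nu(v)$ be the label, in this section, of the first loop of $\gamma_v$ that starts at a time $t\ge0$. Near any $v$, it lies between the labels of two persisting loops. Thus $\nu$ is bounded on $\Sigma$. But the section is invariant under the flow, by continuity, and the weights have a positive lower bound. So $\nu(\varphi_tv)\to\infty$ as $t\to\infty$, a contradiction.
\end{proof}

\section{Convex regions}\label{S:convex}

A {\em convex region} is a compact connected subsurface $\Omega\ne N$ whose frontier lies in $N^\circ$ and consists of finitely many disjoint polygons. The edges of these polygons are required to be arcs of trajectories, and their interior angles to be less than $\pi$. The region may contain components of $\partial N$.

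\begin{proposition}\label{P:trap}
If a half-trajectory stays in a convex region $\Omega$, then $\Sigma$ contains a simple periodic orbit.
\end{proposition}

\begin{proof}
Let $Z\subset\Omega$ be the projection of the limit set of the half-orbit. Choose a locally finite cover of $N^\circ$ by open balls $B$, so small that the balls of twice the radius are convex and that each $\Omega\cap B$ is convex. Call a closed set {\em admissible} if it meets each $B$ in a convex set. Let $C\subset\Omega$ be the smallest admissible set containing $Z$.

{\em Every $x\in C\cap N^\circ$ is an interior point of an arc of a trajectory contained in $C$.} Suppose not. Then $x\notin Z$. Take a ball $B$ of the cover containing $x$. The directions from $x$ to the other points of $C\cap B$ form a connected set with no pair of opposite directions. So there is a trajectory through $x$ that has $C\cap B$ on one side, and one of whose two halves meets $C\cap B$ only at $x$.

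Take $p$ on that half and $q$ on the other half, both close to $x$. Take $p'$ on the side of $C$, so close to $p$ that the arc $pp'$ misses $C$. Remove from $C$ the points of the triangle $pqp'$ that are not on the side $qp'$. The remaining set is closed, omits $x$, and contains $Z$ if the triangle is small. It is admissible, because an arc in $C\cap B'$, for a ball $B'$ of the cover, could pass through the removed part only by crossing $qp'$ twice. This contradicts the minimality of $C$.

Now let $x\in N^\circ$ be a frontier point of $C$. Such points exist because $\Omega\ne N$. By convexity, a short arc in $C$ through $x$ lies in the frontier, and no arc in $C$ crosses it transversally. The same applies at the ends of that arc. Hence the whole trajectory lies in the frontier and is simple.

Suppose that it is not periodic. Since no half-orbit stays near $\partial N$, it accumulates somewhere in $N^\circ$. We then find three disjoint, nearly parallel arcs of the frontier in one ball. By convexity the middle one contains interior points of $C$, which is absurd.
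\end{proof}

{\em From now on we assume that $\Sigma$ contains no simple periodic orbit.} Consider a trajectory that starts in $\Omega$, either off the frontier or on it and pointing strictly inwards. By Proposition~\ref{P:trap} it reaches the frontier in finite positive time. The arc up to the first such time is its {\em chord}. The chord ends transversally to the edges, so its {\em exit point} and {\em exit vector} depend continuously on the initial vector.

\begin{lemma}\label{L:top}
The frontier of $\Omega$ is a single polygon. Either $\Omega$ is a disc, or it is an annulus whose other boundary circle is a component of $\partial N$.
\end{lemma}

\begin{proof}
Let $\Sigma'$ be the part of $\Sigma$ lying over $\Omega$ minus its frontier. It is connected, and the exit point map sends it to the frontier and meets every polygon. So there is only one polygon. The chords give a homotopy in $\Omega$ between this map and the projection $\Sigma'\to\Omega$, and the projection is onto on fundamental groups. Hence $\pi_1(\Omega)$ is cyclic.
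\end{proof}

Parametrize the polygon by $\R/\mathbb Z$, in either direction, and lift one edge to an interval of $\R$. For an inward vector $v$ based on this edge, let $s(v)\in\R$ be its base point. These vectors form a simply connected set, so the exit point lifts to a continuous function $e(v)\in\R$.

\begin{lemma}\label{L:lift}
The lift can be chosen as follows.
\begin{enumerate}
\item[$(i)$] If $\Omega$ is an annulus, every chord is homotopic, with fixed endpoints, to the path on the polygon from $s(v)$ to $e(v)$.
\item[$(ii)$] If $\Omega$ is a disc, then $s(v)<e(v)<s(v)+1$ for every injective chord.
\end{enumerate}
\end{lemma}

\begin{proof}
In case $(i)$, the chord and the path together define a class in $\pi_1(\Omega)=\mathbb Z$. It is independent of $v$ by continuity, and it changes by one when the lift does.

In case $(ii)$, identify $\Omega$ with a plane domain. We may assume that the parameter runs counterclockwise, since reversing it only shifts the required lift by one. Let $\theta$ be the tangent angle of the polygon, as a function on $\R$. Let $\alpha,\alpha'\in(0,\pi)$ be the angles that the initial and final vectors of the chord make with the oriented polygon. Then
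$$
(\text{total turning of the chord})+\alpha+\alpha'-\big(\theta(e(v))-\theta(s(v))\big)
$$
is continuous in $v$, also when the exit point passes a vertex. It is a multiple of $2\pi$, hence constant, and it changes by $2\pi$ when the lift changes by one. By Hopf's theorem on turning tangents, it vanishes for an injective chord exactly when $s(v)<e(v)<s(v)+1$.
\end{proof}

\section{Laminations}\label{S:lam}

We keep the assumption that there is no simple periodic orbit, and we construct infinitely many periodic orbits. This will prove Theorem~\ref{T:main}.

\subsection{The lamination and its gaps}

The simple orbit given by Proposition~\ref{P:simple} is not periodic, so its trajectory is injective from some time on. Let $\Lambda$ be a minimal set in its $\omega$-limit set. Transversal crossings are stable, so the trajectories of $\Lambda$ cross neither themselves nor one another. In particular $\Lambda$ is not a periodic orbit. Hence each of its arcs over $N^\circ$ is accumulated by arcs disjoint from it, and Lemma~\ref{L:disconj} applies.

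It follows that $\Lambda$ does not meet $\partial N$. Indeed, the orbit of a point of $\Lambda\cap\partial N$ would return to $S$ arbitrarily close to that point. It would not return to $\partial N$, as it is not a libration. This contradicts Lemma~\ref{L:hill}.

Thus $\Lambda$ projects onto a compact set $\Lam\subset N^\circ$ that is a disjoint union of injective trajectories, its {\em leaves}. Every half-leaf is dense in $\Lam$, and no leaf is isolated. The interior of $\Lam$ is empty, since otherwise minimality would make $\Lam$ open in $N$.

\medskip
\noindent{\bf Bands and ties.} Choose a short arc $\sigma$ of a trajectory that meets $\Lam$ transversally and has its endpoints off $\Lam$. The Cantor set $\sigma\cap\Lam$ cuts the leaves into {\em return arcs}, which have bounded length and vary continuously. A thin neighborhood of a return arc can be foliated by short transverse arcs of trajectories, among them the pieces of $\sigma$ at its two ends.

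By compactness, the return arcs split into finitely many families with the following properties. Each family consists of all the return arcs leaving some subinterval of $\sigma$ on one side. It lies in one of the foliated neighborhoods and is transverse to the foliation.

The closed region between the two extreme arcs of a family is a {\em band}. Bands meet only along $\sigma$. We discard the two end intervals of $\sigma\setminus\Lam$. The transverse arcs of the foliations of the bands, and the subarcs of $\sigma$, are called {\em ties}. Since ties are arcs of trajectories, the absence of tangencies gives:
\begin{equation}\label{E:mono}
\text{inside the bands, a trajectory either is a tie or crosses the ties monotonically.}
\end{equation}

\noindent{\bf Gaps.} A {\em gap} is a component of $N\setminus\Lam$. It is assembled, along intervals of $\sigma\setminus\Lam$, from pieces of two kinds. These are the {\em rectangles} into which $\Lam$ cuts the bands, and the {\em chambers}, which are the finitely many components of the complement of $\sigma$ and the bands.

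A chain of rectangles cannot close up, because no leaf is closed. So a gap without chambers is a bi-infinite chain of rectangles. The finitely many other gaps are called {\em special}. A special gap has a compact {\em core}, the closure of the union of its chambers and the finite chains joining them. It also has $k\ge1$ {\em cusps}. These are half-infinite chains of rectangles, attached to the core along intervals of $\sigma$ called {\em mouths}. The width of a cusp tends to zero, as its rectangles have disjoint interiors.

Cutting off the cusps along ties gives a convex region. By Lemma~\ref{L:top}, a special gap is a disc, or an annulus around a component of $\partial N$. It is bounded by $k$ leaves, its {\em sides}. A side $\ell$ meets the core in an arc $K(\ell)$, and its two ends run along cusps. Other leaves accumulate on $\ell$ from outside the gap. We call a special gap
\begin{itemize}
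\item {\em reflecting} if it is an annulus, or a disc with $k=1$;
\item {\em neutral} if it is a disc with $k=2$;
\item {\em splitting} if it is a disc with $k\ge3$.
\end{itemize}
Since $\partial N\ne\emptyset$, there is at least one reflecting gap.

\medskip
\noindent{\bf Bundles.} Take an invariant probability measure on $\Lambda$ and average it with its image under $R$. This gives a measure $\mu$ on the ties that is invariant under sliding along leaves. Its support is $\Lam$, and it has no atoms because no leaf is closed.

The cores consist of finitely many chambers and rectangles, and each side is accumulated by leaves from outside. So there is $\mu_0>0$ such that
\begin{equation}\label{E:collar}
\begin{gathered}
\text{a tie leaving a core through a point of some }K(\ell)\text{ can be continued}\\
\text{until it has measure }\mu_0\text{, without meeting a core again.}
\end{gathered}
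\end{equation}

A {\em bundle} is a tie $J$ with $\mu(J)<\mu_0$ whose interior meets no core, and whose endpoints are accumulated by $\Lam$ from within $J$. Choose a direction along the leaves and slide $J$ in that direction. It remains a bundle until it contains a mouth through which it would enter a core. We call this an {\em event}, and give it the type of the gap concerned.

By \eqref{E:collar}, only one mouth is involved in an event. The parts of $J$ to the left and to the right of the mouth are bundles. Again by \eqref{E:collar}, they slide along the two adjacent arcs $K(\ell)$ without further events. After a neutral event the two parts arrive on the two sides of the other cusp, and we continue to slide them as a single bundle.

By minimality, both ends of a side of a reflecting gap pass through the interior of $J$, in a direction that we may prescribe by orienting the side. So, in each direction, $J$ crosses a cusp that leads to the core of a reflecting gap. In particular, sliding $J$ in either direction leads to a non-neutral event.

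\subsection{Transfer maps}

Let $I$ be a compact arc of an oriented leaf, and single out one of the two transverse directions. A vector of $\Sigma$ based on $I$ and pointing in that direction is either tangent to the tie, in which case we call it a {\em tie vector}, or it crosses the tie {\em forward} or {\em backward}.

The forward vectors, the tie vectors and the positive tangent vectors of $I$ form a closed rectangle. Collapse the tangent vectors, together with all vectors based at the front end of $I$, to a single point $*$. The resulting space $X(I)$ is a closed disc.

We define three kinds of continuous maps between these discs. A value of such a map is called {\em true} if it is an exit vector, obtained by following the flow, and differs from $*$. Any other value is called {\em false}.

\medskip
\noindent{\bf Crossing a strip.} A bundle that slides without events sweeps out an immersed rectangle, which we call a {\em strip}. Let $I$ and $I'$ be its left and right sides, and let all vectors point to the right. Follow $v\in X(I)$ until it leaves the strip. If it leaves through $I'$, send it to its exit vector; otherwise send it to $*$. By \eqref{E:mono} this defines a continuous map $X(I)\to X(I')$, which takes $*$ to $*$.

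\medskip
\noindent{\bf Chords in a special gap.} Let $\ell$ be an oriented side of a special gap. Let $I\subset\ell$ contain $K(\ell)$ in its interior, and let the vectors of $X(I)$ point into the gap. Cut off the cusps beyond all the arcs under consideration, and parametrize the resulting polygon in the direction of $\ell$.

The edges that lie on leaves lift to a sequence of intervals $\dots,E_{-1},E_0,E_1,\dots$ of $\R$, where $E_0$ contains $s(v)$. Let $e(v)$ be the lift given by Lemma~\ref{L:lift}. By Lemma~\ref{L:disconj} it extends continuously to the tangent vectors, where its value is the upper endpoint of $E_0$.

Call a chord {\em short} if it is contained in a cusp. Short chords are injective by \eqref{E:mono}. We speak of the {\em front} and {\em back} cusps of $\ell$; for $k=1$ these are the same cusp, entered from its two sides. Lemma~\ref{L:lift} gives the following table.
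\begin{equation}\label{E:table}
\begin{array}{l|l}
\text{a short chord that} & \text{ends on}\\ \hline
\text{returns to the side of the cusp where it starts} & E_0\\
\text{crosses the front cusp} & E_1\\
\text{crosses the back cusp} & E_{-1}\ \text{(annulus)},\ \ E_{k-1}\ \text{(disc)}
\end{array}
\end{equation}
A chord that ends in a cusp and is not short has passed through the mouth, so it is moving away from the core. The same is true of every chord that ends near one of the cuts.

\medskip
\noindent{\bf Crossing a gap.} Suppose that we are given a tie that crosses a cusp from $\ell$ to a side $\ell'$. Orient $\ell'$ so that it runs parallel to $\ell$ at this tie; for $k=1$, it is $\ell$ reversed. We say that the core is {\em ahead} if the tie crosses the back cusp of $\ell$, and {\em behind} if it crosses the front cusp.

Let $I'\subset\ell'$ contain $K(\ell')$ in its interior, and let the vectors of $X(I')$ point out of the gap. We assume that $I$ and $I'$ are {\em matched}. This means that their back ends are joined by a tie if the core is ahead, that their front ends are joined by a tie if the core is behind, and that both conditions hold if the gap is neutral.

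Let $E$ be the interval $E_j$ on which the given tie ends, and regard $K(\ell')$ as a subset of $E$. The parameter $e$ decreases in the direction of $\ell'$. Define $\tau:X(I)\to X(I')$ as follows.
\begin{enumerate}
\item If $e(v)$ lies below $E$, then $\tau(v)=*$.
\item If $e(v)\in E$ and the exit vector is a forward or tie vector for $\ell'$, then $\tau(v)$ is this vector. It is read as $*$ if its base lies beyond the front end of $I'$.
\item Otherwise, $\tau(v)$ is the tie vector at the point of $K(\ell')$ closest to $e(v)$.
\end{enumerate}

\begin{lemma}\label{L:tau}
The map $\tau$ is well defined and continuous. If the gap is reflecting and its core is ahead, then $\tau(*)$ is the tie vector at the back end of $K(\ell')$. In all other cases $\tau(*)=*$. If the gap is not neutral and its core is ahead, then $\tau$ is constant near $*$.
\end{lemma}

\begin{proof}
By \eqref{E:table}, a short chord that ends on $E$ is of one of two kinds. Either it crosses a cusp in which $I$ and $I'$ are matched, and then its exit vector is a forward or tie vector for $\ell'$. Or it returns to its own side in a disc with $k=1$, and then its exit vector is backward for $\ell'$.

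A chord in case 2 that ends behind $K(\ell')$ is not moving away from the core. So it is short and of the first kind. By \eqref{E:mono} and the matching, it does not end behind $I'$. Thus case 2 makes sense.

We check continuity where the cases meet. Near the lower end of $E$ the exit vectors are forward and lie beyond $I'$, in agreement with case 1. Near the upper end they are backward, and case 3 applies on both sides of that end. Inside $E$, cases 2 and 3 can meet only at a tie vector. If this vector is based on $K(\ell')$, the two definitions agree. If not, the chord is a tie, and all nearby chords are short of the first kind and fall under case 2.

Finally, the chord of a vector at the front end of $I$ is short. It ends on $E_0$ beyond $K(\ell)$, or on the cut, or on $E_1$ no closer to the core than the tie through its starting point. For a tangent vector, $e$ is the upper endpoint of $E_0$. There are now three possibilities.
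\begin{itemize}
\item The gap is neutral or its core is behind. Then $E=E_1$, and all these vectors go to $*$ by the matching.
\item The gap is splitting and its core is ahead. Then $E=E_{k-1}$ with $k\ge3$, and these vectors and their neighbors fall under case 1.
\item The gap is reflecting and its core is ahead. Then $E$ is $E_{-1}$ or $E_0$. These vectors and their neighbors fall under case 3, with $e$ above $K(\ell')$.
\end{itemize}
This proves the remaining claims, and shows that $\tau$ is defined on the quotient $X(I)$.
\end{proof}

\noindent{\bf Reflecting in a gap.} Now let the gap be reflecting. Let $I''\subset I$ have the same back end as $I$ and contain $K(\ell)$ in its interior. The vectors of $X(I'')$ point out of the gap, and we regard $K(\ell)$ as a subset of $E_0$. Define $\rho:X(I)\to X(I'')$ as follows.
\begin{enumerate}
\item If $e(v)$ lies above $E_0$, then $\rho(v)=*$.
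\item If $e(v)\in E_0$ and the exit vector is forward for $\ell$, then $\rho(v)$ is this vector. It is read as $*$ if its base lies beyond the front end of $I''$.
\item Otherwise, $\rho(v)$ is the tie vector at the point of $K(\ell)$ closest to $e(v)$.
\end{enumerate}

\begin{lemma}\label{L:rho}
The map $\rho$ is well defined and continuous, and $\rho(*)=*$. Every short chord crossing the front cusp is sent to $*$. Every short chord crossing the back cusp is sent to one and the same tie vector $b(\ell)$, based at an end of $K(\ell)$.
\end{lemma}

\begin{proof}
The last two claims follow from \eqref{E:table}. In an annulus, a chord crossing the back cusp ends on $E_{-1}$. In a disc with $k=1$, it ends on $E_0$ beyond $K(\ell)$, with a backward or tie vector.

A chord in case 2 that ends behind $K(\ell)$ is short and returns to its own side, ahead of its starting point. So it ends in $I''$.

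The exit vectors are forward near the upper end of $E_0$ and backward near the lower end. At a tie vector based on $K(\ell)$, cases 2 and 3 agree. Any other tie vector on $E_0$ ends a tie crossing the back cusp, and all nearby chords fall under case 3. This gives continuity.

Finally, a vector representing $*$ has $e(v)$ above $E_0$, or it falls under case 2 beyond the front end of $I''$, or it is tangent and $e(v)$ is the upper endpoint of $E_0$. So $\rho(*)=*$.
\end{proof}

\subsection{The return map}

\noindent{\bf Successors.} Let $\ell$ be an oriented side of a reflecting gap. In discussing $\ell$, we use the word ``right'' for the direction pointing out of the gap. Take a bundle $J_0$ that starts at an interior point of $K(\ell)$ and goes to the right. Choose a cusp crossing $J_0$ that leads forward to the core of a reflecting gap. Slide $J_0$ forward, keeping at each splitting event the part that contains this cusp, and stop at the first reflecting event.

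Let $\ell^\dagger$ be the leaf through the left endpoint of the mouth at which we stop, oriented forward. It is an oriented side of a reflecting gap, and we call it the {\em successor} of $\ell$. Sliding that endpoint back, we reach a point of $J_0$. Let $J$ be the part of $J_0$ between $\ell$ and this point. It is a bundle, and its right endpoint lies on the back cusp of $\ell^\dagger$.

We now slide $J$ in both directions, according to the following rules.
\begin{itemize}
\item {\em Forward.} At each non-neutral event, stop the left part just beyond the core and go on with the right part. The first such event fixes a stopping point $q(\ell)$ on $\ell$.
\item {\em Backward.} At each non-neutral event, stop the right part just beyond the core and go on with the left part. The first such event fixes a stopping point $p(\ell)$ on $\ell^\dagger$.
\end{itemize}
The points $q(\ell)$ and $p(\ell)$ do not depend on how long the sliding is continued. By the choice of $\ell^\dagger$ and by \eqref{E:collar},
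\begin{equation}\label{E:late}
\text{no reflecting event occurs in the forward sliding until }K(\ell^\dagger)\text{ has been passed.}
\end{equation}

There are finitely many oriented sides of reflecting gaps. So we can choose a cycle $\ell_1,\dots,\ell_m$ with $\ell_{i+1}=\ell_i^\dagger$, the indices being taken modulo $m$. Let $I_i\subset\ell_i$ be the arc from $p(\ell_{i-1})$ to $q(\ell_i)$. It contains $K(\ell_i)$ in its interior. Let the vectors of $X(I_i)$ point out of the gap, and write $b_i=b(\ell_i)$.

\medskip
\noindent{\bf From one side to the next.} Fix $i$, and let $J$ be the bundle attached to $\ell_i$. Continue the forward sliding past its first non-neutral event and past the front end of $I_{i+1}$. Continue the backward sliding past its first non-neutral event and past the back end of $I_i$. Stop both at moments when no core is being passed.

Each event comes from an interval of $J\setminus\Lam$ that crosses a cusp. We call these finitely many intervals {\em separators}. They cut $J$ into bundles, and each of these has swept out a strip. By construction, the sides of the two strips adjacent to a separator are matched.

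The left side of the first strip contains $I_i$ and has the same front end. The right side of the last strip contains $I_{i+1}$ and has the same back end. We may therefore compose, from left to right, the maps of the strips and the maps $\tau$ of the separators, and finish with the map $\rho$ of $\ell_{i+1}$. The result is a continuous map
$$
P_i:X(I_i)\longrightarrow X(I_{i+1}).
$$

\begin{lemma}\label{L:P}
\begin{enumerate}
\item[$(i)$] Near every tie vector based on $K(\ell_i)$, the map $P_i$ is constant, with value $b_{i+1}$.
\item[$(ii)$] Near $*$, the map $P_i$ is constant, with value $*$.
\item[$(iii)$] If one of the maps composing $P_i$ takes a false value in the computation of $P_i(v)$, then $P_i(v)$ is $*$ or a tie vector based on $K(\ell_{i+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ By \eqref{E:collar}, no event occurs while $J_0$ slides along $K(\ell_i)$. So a tie starting on $K(\ell_i)$ crosses each separator in the same cusp, and from the same side, as $J$ does. It then crosses the back cusp of $\ell_{i+1}$. Nearby trajectories do the same, and Lemma~\ref{L:rho} applies.

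$(ii)$ By Lemma~\ref{L:tau}, the point $*$ is sent to $*$ until we reach the first non-neutral separator whose core is ahead. There is such a separator, and its map $\tau$ is constant near $*$. Hence $P_i$ is constant near $*$.

If no reflecting separator has its core ahead, the value is $*$. Otherwise the first such separator turns $*$ into the tie vector at its mouth. The corresponding tie is the position, at that event, of the right part of the bundle. Every separator further to the right either is neutral, or has its core behind, or has its event later. So the tie crosses each of them in a cusp where the arcs are matched, and $\tau$ passes it on. By \eqref{E:late}, it reaches $\ell_{i+1}$ beyond $K(\ell_{i+1})$. It then crosses the front cusp of $\ell_{i+1}$, and $\rho$ sends it to $*$.

$(iii)$ A false value is $*$ or a tie vector based on some arc $K(\ell)$. The point $*$ is always sent to a false value. By \eqref{E:collar} and the bound $\mu(J)<\mu_0$, a tie leaving a core meets no core while it crosses the remaining strips and gaps. So each subsequent map either moves the tie vector along the same tie or produces a new false value. At the last step, $\rho$ therefore receives $*$ or a tie crossing a cusp, and it returns $*$ or $b_{i+1}$. The only other possibility is that the first false value is taken by $\rho$ itself, and then the claim is clear.
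\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The map $P=P_m\circ\dots\circ P_1$ sends the closed disc $X(I_1)$ to itself. By Lemma~\ref{L:P}, it fixes $*$ and $b_1$ and is constant near each of them. So these two fixed points have index $1$. By the Lefschetz--Hopf theorem \cite{Brown}, if a self-map of a disc has finitely many fixed points, their indices add up to $1$. Hence $P$ has a third fixed point $z$.

Suppose that a false value occurs in the computation of $P(z)$. By Lemma~\ref{L:P}, the point $z=P(z)$ is then $*$ or a tie vector based on $K(\ell_1)$. In the second case $z=P(z)=b_1$. Both are excluded. So all the values are true, which means that the flow takes $z$ back to itself in positive time. We have found a periodic orbit.

It remains to show that there are infinitely many. Suppose that there are only finitely many. They are disjoint from $\Lambda\cup R\Lambda$, so they cross $\Lam$ at angles bounded below by some $\theta_0>0$.

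The widths of the cusps tend to zero. So each side $\ell$ of a reflecting gap contains a compact arc $K^+(\ell)\supset K(\ell)$ with the following property: a chord that ends on $\ell$ outside $K^+(\ell)$, at an angle at least $\theta_0$, is a short chord crossing a cusp. By Lemma~\ref{L:rho}, such a chord does not give a true value of $\rho$. Hence, whatever the choice of the bundles, $z$ is based on $K^+(\ell_1)$.

Now choose each bundle $J_0$ so small that it slides along a neighborhood of $K^+(\ell)$ without events. We also require it to stay so thin there that a trajectory leaving $K^+(\ell)$ at an angle at least $\theta_0$ crosses it at once, transversally to all its leaves. Then the trajectory of $z$ crosses the back cusp of $\ell_2$ in a short chord, and the value of $\rho$ is false. This is a contradiction.
\end{proof}

\section{Examples}\label{S:examples}

The first two examples come from the following construction. Let $M$ be an oriented Riemannian surface, and let $j$ denote the rotation by $\pi/2$. Let $Q\to M$ be a principal bundle with one-dimensional abelian group, carrying a connection form $\vartheta$ such that $d\vartheta$ is minus the area form. Given a function $V$ and a 1-form $\beta$ on $M$, take
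$$
D=\ker\vartheta,\qquad L=\tfrac12|\dot q|^2+\beta(\dot q)\,\vartheta+\tfrac12(1+|\beta|^2)\,\vartheta^2-V ,
$$
where $\vartheta$ is evaluated on the velocity in $Q$. This is a Chaplygin system. Under a variation $\delta q$ with values in $D$, the term $\vartheta$ changes by $d\vartheta(\delta q,\dot q)=\kappa(j\dot q,\delta q)$. So the compressed equation is
\begin{equation}\label{E:beta}
\nabla_{\dot q}\dot q=-\operatorname{grad}V+\beta(\dot q)\,j\dot q .
\end{equation}

\subsection{An oscillator without librations}

Take $M=\R^2$, $\vartheta=dz-x\,dy$, $V=\frac12|q|^2$ and $\beta=dV$. For every $h>0$ the Hill region is a disc. Equation \eqref{E:beta} gives
$$
\frac{d}{dt}(x\dot y-y\dot x)=(x\dot x+y\dot y)^2 .
$$
Hence $|q|$ is constant along any periodic orbit. The only periodic trajectory of energy $h$ is the circle $|q|^2=h$, traversed in either direction.

So the libration of the Hamiltonian theorem may fail to exist, and Theorem~\ref{T:main} cannot be improved to give two periodic trajectories. The angular momentum increases strictly along all other orbits. By the Poincar\'e recurrence theorem, no energy level carries an invariant volume. In particular, no change of time makes the system Hamiltonian with respect to a symplectic form.

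\subsection{The torus}

Take $M=\R^2/\mathbb Z^2$ and $V=0$, and let $\beta$ be a constant 1-form whose kernel has irrational slope. Equation \eqref{E:beta} is then a Gaussian thermostat with constant field; compare \cite{Wojtkowski}. Write $\dot q=r(\cos\theta,\sin\theta)$. Then $r$ is constant and $\dot\theta=\beta(\dot q)$. So $\theta$ is either constant, with $\dot q\in\ker\beta$, or strictly monotone between two consecutive zeros of the right-hand side.

There are thus no periodic orbits of positive energy. This shows that the hypothesis $\partial N\ne\emptyset$ cannot be dropped. On the other hand, after adding any nonconstant potential, Theorem~\ref{T:main} gives a periodic orbit at every regular energy between its minimum and its maximum.

\subsection{A convex body rolling without sliding or twisting}

Consider a heavy rigid body whose boundary is smooth with positive curvature. It rolls on a horizontal plane so that the contact point has zero velocity and the angular velocity is horizontal. This is an $SE(2)$-Chaplygin system whose shape space is the sphere $\mathbb S^2$ of vertical directions in the body \cite{BMB}. The potential $V$ is proportional to the height of the center of mass. In general there is no invariant volume \cite{BBM,BMB}, and hence no conformal factor.

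\begin{corollary}
For any such shape and any distribution of mass with positive definite inertia tensor, let $h$ be a regular value of $V$ with $\min V<h<\max V$. Then over each component of $\{V\le h\}$ there is a motion of energy $h$ that is periodic up to a rigid displacement of the plane. Either there are infinitely many such motions, or there is one in which the contact point traces an embedded closed curve on the body or oscillates along an embedded arc.
\end{corollary}

\begin{proof}
Each component is a compact orientable Hill region with nonempty boundary, and the Gauss map identifies the surface of the body with $\mathbb S^2$. Apply Theorem~\ref{T:main}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Arnold} V.~I. Arnold, Plane curves, their invariants, perestroikas and classifications, {\em Adv. Soviet Math.} 21 (1994), 33--91.

\bibitem{BF} P. Balseiro and O.~E. Fernandez, Reduction of nonholonomic systems in two stages and Hamiltonization, {\em Nonlinearity} 28 (2015), 2873--2912.

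\bibitem{Benci} V. Benci, Closed geodesics for the Jacobi metric and periodic solutions of prescribed energy of natural Hamiltonian systems, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 401--412.

\bibitem{Bolotin} S.~V. Bolotin, Libration motions of natural dynamical systems, {\em Vestnik Moskov. Univ. Ser. I Mat. Mekh.} (1978), no.~6, 72--77.

\bibitem{BBM} A.~V. Bolsinov, A.~V. Borisov and I.~S. Mamaev, Rolling of a ball without spinning on a plane: the absence of an invariant measure in a system with a complete set of integrals, {\em Regul. Chaotic Dyn.} 17 (2012), 571--579.

\bibitem{BMB} A.~V. Borisov, I.~S. Mamaev and I.~A. Bizyaev, The hierarchy of dynamics of a rigid body rolling without slipping and spinning on a plane and a sphere, {\em Regul. Chaotic Dyn.} 18 (2013), 277--328.

\bibitem{Brown} R.~F. Brown, {\em The Lefschetz Fixed Point Theorem}, Scott, Foresman, 1971.

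\bibitem{Chaplygin} S.~A. Chaplygin, On the theory of motion of nonholonomic systems. The reducing-multiplier theorem (1911), translated in {\em Regul. Chaotic Dyn.} 13 (2008), 369--376.

\bibitem{Devaney} R.~L. Devaney, Reversible diffeomorphisms and flows, {\em Trans. Amer. Math. Soc.} 218 (1976), 89--113.

\bibitem{GNM} L.~C. Garc\'ia-Naranjo and J.~C. Marrero, The geometry of nonholonomic Chaplygin systems revisited, {\em Nonlinearity} 33 (2020), 1297--1341.

\bibitem{GZ} H. Gluck and W. Ziller, Existence of periodic motions of conservative systems, in {\em Seminar on Minimal Submanifolds}, Ann. of Math. Stud. 103, Princeton, 1983, 65--98.

\bibitem{Hayashi} K. Hayashi, Periodic solution of classical Hamiltonian systems, {\em Tokyo J. Math.} 6 (1983), 473--486.

\bibitem{Koiller} J. Koiller, Reduction of some classical non-holonomic systems with symmetry, {\em Arch. Rational Mech. Anal.} 118 (1992), 113--148.

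\bibitem{Kuperberg} K. Kuperberg, A smooth counterexample to the Seifert conjecture, {\em Ann. of Math.} 140 (1994), 723--732.

\bibitem{Montgomery} R. Montgomery, Who's afraid of the Hill boundary?, {\em SIGMA} 10 (2014), 101.

\bibitem{PH} R.~C. Penner and J.~L. Harer, {\em Combinatorics of Train Tracks}, Ann. of Math. Stud. 125, Princeton, 1992.

\bibitem{RS} H. Rosenberg and G. Smith, Degree theory of immersed hypersurfaces, arXiv:1010.1879.

\bibitem{Schneider} M. Schneider, Closed magnetic geodesics on $S^2$, {\em J. Differential Geom.} 87 (2011), 343--388.

\bibitem{Schwartzman} S. Schwartzman, Asymptotic cycles, {\em Ann. of Math.} 66 (1957), 270--284.

\bibitem{Seifert} H. Seifert, Periodische Bewegungen mechanischer Systeme, {\em Math. Z.} 51 (1948), 197--216.

\bibitem{Whitehead} J.~H.~C. Whitehead, Convex regions in the geometry of paths, {\em Quart. J. Math.} 3 (1932), 33--42; Addendum, 4 (1933), 226--227.

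\bibitem{Wojtkowski} M.~P. Wojtkowski, W-flows on Weyl manifolds and Gaussian thermostats, {\em J. Math. Pures Appl.} 79 (2000), 953--974.

\bibitem{ZG} P. Zgliczy\'nski and M. Gidea, Covering relations for multidimensional dynamical systems, {\em J. Differential Equations} 202 (2004), 32--58.

\end{thebibliography}

\end{document}
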